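# Homological Stability for Spaces of Submanifolds in Every Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space of $2n$-dimensional submanifolds of a fixed manifold, where $2n\ge 6$, and the operation that adds an unknotted copy of $S^n\times S^n$. For simply-connected submanifolds we prove that this operation induces isomorphisms in integral homology in a range of slope $1/2$, in every positive codimension. In codimension at least three there is no condition on the topology of the ambient manifold. In codimensions one and two we impose a condition on the low-dimensional homotopy groups of the exterior, which holds for ample divisors and for higher-dimensional Heegaard splittings. The submanifolds may carry any spherical tangential structure.

We deduce a cancellation theorem for isotopy, and homological stability for diffeomorphism groups of pairs and for spaces of totally real and isotropic submanifolds.

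## 1. Introduction

A sequence of maps $X_0\to X_1\to\cdots$ is **homologically stable** if, in each fixed degree, the maps it induces on homology are eventually isomorphisms. Two basic examples are the configuration spaces of an open manifold [McD75] and the moduli spaces of surfaces [Har85]. Both consist of submanifolds, since the latter can be modelled by spaces of surfaces in $\mathbb R^\infty$.

Harer's theorem has been extended in two directions. One can make the ambient manifold finite-dimensional. Cantero and Randal-Williams [CRW17] proved stability for surfaces in a simply-connected manifold of dimension at least five. Kastenholz [Kas18] added tangential structures and deduced stability for symplectic surfaces. Alternatively, one can raise the dimension of the submanifold. Galatius and Randal-Williams [GRW18] proved stability for simply-connected $2n$-manifolds in $\mathbb R^\infty$, $2n\geq 6$, under connected sum with $S^n\times S^n$. Friedrich [Fri17] extended this to other fundamental groups.

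This leaves the problem of doing both at once: is the space of $2n$-dimensional submanifolds of a given manifold homologically stable under adding handles? To our knowledge this has been open in every finite codimension. Palmer's theorem [Pal18] concerns a different operation, the addition of components, and Freedman's uniqueness theorems in codimension two [Fre76] concern only isotopy classes. The problem is most delicate in codimensions one and two, where the general position arguments of [CRW17, Kas18] fail. We give a positive answer in all codimensions.

**Submanifolds with Tangential Structure:** Let $M$ be a compact connected manifold with boundary, of dimension $2n+c$. Following [Kas18], a tangential structure is a fibration $\theta$ over the bundle $\operatorname{Gr}(TM)$ of oriented $2n$-planes. We assume that $\theta$ is *spherical* (Definition 2.1). The identity is spherical, and so are normal framings and complex structures on the normal bundle.

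Let $\mathcal E$ be the space of compact oriented $2n$-dimensional submanifolds of $M$ with $\theta$-structure and a fixed non-empty boundary condition. Adding an unknotted $S^n\times S^n$ near the boundary gives a stabilization map $\sigma\colon\mathcal E\to\mathcal E$.

For $W\in\mathcal E$, let $P\to W$ be the normal sphere bundle and let $C\supset P$ be the exterior. We call $W$ **simple** if it is simply-connected and, in addition,

- when $c=2$, the map $\pi_1(P)\to\pi_1(C)$ is an isomorphism;
- when $c=1$, it separates $M$ into two sides $V_\pm$ and both pairs $(V_\pm,W)$ are $2$-connected.

**Theorem 1.1.** *Let $n\ge3$ and $c\ge1$, let $\theta$ be spherical, and let $W\in\mathcal E$ be simple. Write $\mathcal E_g$ for the path component of $\sigma^gW$. Then*
$$\sigma_*\colon H_k(\mathcal E_g;\mathbb Z)\to H_k(\mathcal E_{g+1};\mathbb Z)$$
*is an epimorphism for $2k\le g-5$ and an isomorphism for $2k\le g-7$.*

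*Furthermore, if $g\ge6$ and $W'\in\mathcal E$ satisfies $\sigma^mW'\in\mathcal E_{g+m}$ for some $m$, then $W'\in\mathcal E_g$.*

For closed $M$ and $W$ one removes a small ball pair. The theorem then concerns the submanifolds which agree with $W$ in that ball.

**Example.** A smooth ample divisor in a simply-connected projective manifold of complex dimension $n+1\geq4$ is simple, by Lefschetz's theorem. So is a hypersurface which splits a simply-connected $(2n+1)$-manifold into two thickenings of $n$-complexes. The resulting spaces of hypersurfaces are higher-dimensional versions of the spaces of Heegaard splittings of [JM13], and are close to Waldhausen's spaces of partitions [Wald82].

Write $\operatorname{Diff}_\partial(M,W)$ for the group of diffeomorphisms of $M$ which fix the boundary and preserve $W$.

**Corollary 1.2.** *If $W$ is simple and $n\geq 3$, then $B\!\operatorname{Diff}_\partial(M,\sigma^gW)\to B\!\operatorname{Diff}_\partial(M,\sigma^{g+1}W)$ induces an epimorphism on $H_k$ for $2k\le g-5$ and an isomorphism for $2k\le g-7$.*

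**Totally Real and Isotropic Submanifolds:** As in [Kas18], an $h$-principle turns a geometric condition into a tangential structure. Here the resulting stabilization map is itself geometric.

**Theorem 1.3.** *Let $M$ be an almost complex or a contact manifold. Suppose that the $(2n+1)$-dimensional slice in which the handles are added is totally real, respectively isotropic. Then Theorem 1.1 holds for the space of totally real, respectively isotropic, submanifolds with a fixed germ along $\partial M$.*

We do not compute the stable homology, and we make no claim about non-simple submanifolds or non-spherical structures.

**Method:** In [CRW17, Kas18] a space of surfaces is resolved by arcs which bound embedded half-discs in $M$, so that cutting along them does not change the ambient manifold. We use the corresponding $(n+1)$-discs, which we call *thimbles*, and require the tangential structure to extend over them. The simplicial framework is that of [GRW18]. The main work is to make thimbles disjoint.

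In codimension two the obstruction is a quadratic form over a cyclic group ring whose symmetry is twisted by the meridian. Forms of this kind are due to Matsumoto [Mat73]; we construct the version we need. In codimension one, thimbles meet in curves, and we separate them by homotopy excision. Embedded discs of this dimension also underlie Perlmutter's stability theorem for abstract handlebodies [Per18].

**Overview:** Section 2 defines the spaces and the stabilization map, and Section 3 collects the quoted simplicial results. Section 4 builds a resolution, assuming Proposition 4.2. Section 5 deduces Theorem 1.1 and Corollary 1.2. Proposition 4.2 is proved in Section 6 for $c\ge2$ and in Section 7 for $c=1$. Section 8 proves Theorem 1.3.

## 2. Spaces of Submanifolds and Stabilization Maps

Throughout, $n\ge3$ and $d=2n+c$.

### 2.1. Tangential Structures

Fix a chart $U=[0,\infty)\times\mathbb R^{d-1}\subset M$ with coordinates $(s,x)$, meeting $\partial M$ in $\{s=0\}$. Let $\mathbb R^k\subset\mathbb R^d$ be spanned by the first $k$ coordinates. We identify $S^{2n}$ with the space of oriented hyperplanes in $\mathbb R^{2n+1}$.

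**Definition 2.1.** Let $\theta\colon\Theta\to\operatorname{Gr}(TM)$ be a Hurewicz fibration with $\Theta$ Hausdorff. A **$\theta$-structure** on an oriented submanifold is a lift of its Gauss map. We call $\theta$ **spherical** if it has a section $\varsigma$ over $U\times S^{2n}\subset\operatorname{Gr}(TM)$.

Fix such a $\varsigma$. It equips every oriented hypersurface of the slice $U\cap\mathbb R^{2n+1}$ with a $\theta$-structure, which we call **standard**.

A boundary condition $\delta$ is the $\infty$-jet along $\partial M$ of a neat oriented submanifold, together with a $\theta$-structure along its boundary. We assume that in $U$ it is that of $U\cap\mathbb R^{2n}$ with the standard structure. The space $\mathcal E$ is the disjoint union, over diffeomorphism types, of the quotients
$$\operatorname{Emb}^\theta(W,M;\delta)/\operatorname{Diff}_\partial(W).$$
Embeddings carry the $C^\infty$-topology and structures the compact-open topology.

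We work up to weak equivalence and use two standard facts freely. The first is the parametrized isotopy extension theorem. The second is homotopy lifting: a $\theta$-structure which is given at the start of an isotopy, and throughout it on a subcomplex, extends over the isotopy.

We take the exterior $C$ to be the real oriented blow-up of $M$ along $W$, in which $W$ is replaced by $P$.

### 2.2. The Model Handle

Let $B=[0,1]\times D^{d-1}$, and call $\{0\}\times D^{d-1}$ its **base**. Let $H\subset B\cap\mathbb R^{2n+1}$ be the connected sum of the flat disc $B\cap\mathbb R^{2n}$ with an unknotted $S^n\times S^n$, formed in the interior of $B$.

The two factors give spheres $S_\pm\subset H$ meeting in one point. They bound discs $D_\pm\subset B\cap\mathbb R^{2n+1}$ on the two sides of $H$. The **core** $X$ is the union of $D_+$, $D_-$ and an arc in $H$ from the origin to $S_+$.

Viewing $S^{2n+1}$ as the join $S^n*S^n$, one sees that the complement of $D_+\cup D_-$ in the pair $(S^d,S^n\times S^n)$ is a standard pair $(\mathbb R^d,\mathbb R^{2n})$. Hence $(B,H)$ is a regular neighbourhood of $X$. Fix an isotopy $\rho_r$, $0<r\le1$, of self-embeddings of $(B,H)$ with the following properties:

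- $\rho_1$ is the identity, and $\rho_r(B)$ shrinks to $X$ as $r\to0$;
- $\rho_r$ fixes $X$ and preserves the slice;
- $\rho_r(s,x)=(s,rx)$ near the base.

Since $H\simeq S^n\vee S^n$ and $\pi_n(S^{2n})=0$, the Gauss map of $H$ extends to a plane field $\tau\colon B\to S^{2n}$ which is constant on the base.

### 2.3. Stabilization

Put $b_{a,w}(s,x)=(s,ae_1+wx)$ for $a\in\mathbb R$ and $w>0$. Let $(B_i,H_i)$ be the image of $(B,H)$ under $b_{3i,1}$. The boxes $B_0,\dots,B_p$ lie in
$$Z_p=[0,3]\times[-1,3p+1]\times[-1,1]^{d-2}.$$
We say that $W$ is **flat** in $Z\subset U$ if $W\cap Z=\mathbb R^{2n}\cap Z$ with the standard structure.

**Lemma 2.2.** *Let $Z$ be $Z_p$ or $B_0\cup\dots\cup B_p$. The inclusion into $\mathcal E$ of the submanifolds which are flat in $Z$ is a weak equivalence.*

*Proof.* Without tangential structures this is the uniqueness of collars. A compact family can be made flat in a thin layer along $\partial M\cap Z$, and this layer can be stretched over $Z$ in the $s$-direction. Submanifolds which were flat remain so. The flat piece deformation retracts to its intersection with $\partial M$, so prescribing the structure on it does not change the weak homotopy type of the space of structures. ∎

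Let $\mathcal F_p\subset\mathcal E$ consist of the submanifolds which are flat in $Z_p$. For $I\subset\{0,\dots,p\}$, let $j_I\colon\mathcal F_p\to\mathcal E$ replace the flat disc in $B_i$ by $H_i$, with the standard structure, for each $i\in I$.

The **stabilization map** $\sigma$ is $j_{\{0\}}$ composed with the inverse of $\mathcal F_0\simeq\mathcal E$. Equivalently, one attaches an external collar to $M$ and extends $W$ by a cylinder carrying one copy of $H$. Translating handles inside $Z_p$ shows that $j_I$ represents $\sigma^{|I|}$.

**Lemma 2.3.** *If $W$ is simple, then so is $\sigma W$.*

*Proof.* Clearly $\sigma W$ is simply-connected. If $c=1$, then $W$ and $V_\pm$ change up to homotopy by wedge summands $S^n$, which do not affect $\pi_1$ and $\pi_2$. If $c=2$, the exterior of $H$ in $B$ and the circle bundle over $H$ both have infinite cyclic fundamental group generated by a fibre, just as for the flat disc. Now apply van Kampen's theorem. ∎

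## 3. Simplicial Tools

The link of the empty simplex is the whole complex. Being $m$-connected is no condition if $m\le-2$.

**Lemma 3.1** ([GRW18, Proposition 2.5]). *Let $Y$ be a full subcomplex of a simplicial complex $Y'$. If $Y\cap\operatorname{Lk}(\beta)$ is $(m-p-1)$-connected for every $p$-simplex $\beta$ with no vertex in $Y$, then $Y\to Y'$ is $m$-connected.*

**Lemma 3.2** ([GRW18, Proposition 2.7 and Corollary 2.9]).

1. *A map of semi-simplicial spaces which is $(m-p)$-connected on $p$-simplices for all $p$ realizes to an $m$-connected map.*
2. *Let $L_\bullet$ be a semi-simplicial set, $Z$ a Hausdorff space, and $D_\bullet\subset Z\times L_\bullet$ a degreewise open semi-simplicial subspace. If all fibres of $|D_\bullet|\to Z$ are $m$-connected, then this map is $(m+1)$-connected.*

**Lemma 3.3** (see [Kas18, Section 4]). *If all augmentation maps $R_p\to E$ of an augmented semi-simplicial space are Serre fibrations, then the homotopy fibre of $|R_\bullet|\to E$ is weakly equivalent to the realization of the fibres.*

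Let $R$ be a commutative ring with involution, let $\varepsilon\bar\varepsilon=1$, and put $Q=R/\{a-\varepsilon\bar a\}$. A **quadratic module** is an $R$-module $A$ with a sesquilinear form $\lambda$ and a function $\mu\colon A\to Q$ satisfying
$$\lambda(y,x)=\varepsilon\overline{\lambda(x,y)},\qquad\mu(ax)=a\bar a\,\mu(x),\qquad\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),$$
and $\lambda(x,x)=\mu(x)+\varepsilon\overline{\mu(x)}$. A **hyperbolic pair** is a pair $(e,f)$ with $\mu(e)=\mu(f)=0$ and $\lambda(e,f)=1$. These pairs are the vertices of a flag complex in which orthogonal pairs are adjacent.

**Theorem 3.4** (Friedrich [Fri17, Theorem 3.4]). *If $A$ contains $g$ mutually orthogonal hyperbolic pairs, then in this complex the link of every simplex with $k\ge0$ vertices is $\lfloor(g-k-\operatorname{usr}(R)-3)/2\rfloor$-connected.*

Here $\operatorname{usr}$ is the unitary stable rank. Friedrich's statement is about the poset of ordered simplices, of which the complex is a retract. By compactness one only needs it for finitely generated $A$.

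If $R$ is Noetherian of Krull dimension at most two, its absolute stable rank is at most three [MKV88, Theorem 3.1]. Hence $\operatorname{usr}(R)\le4$ by [Fri17, Section 3.1].

## 4. Resolutions of the Space of Submanifolds

### 4.1. The Complex of Handles

**Definition 4.1.** A **handle** of $W\in\mathcal E$ is a pair $h=(\varphi,\ell)$ of the following kind.

1. The map $\varphi\colon B\to M$ is an embedding with $\varphi^{-1}(W)=H$, and $\varphi^{-1}(\partial M)$ is the base. Along the base, $\varphi$ has the $\infty$-jet of some $b_{a,w}$. We call $a$ the **position** of $h$.
2. The map $\ell\colon B\to\Theta$ lifts the plane field $D\varphi(\tau)$. It agrees on $H$ with the structure of $W$, and on the base with $\varsigma$.

The **core**, **discs** and **spheres** of $h$ are the images of $X$, $D_\pm$ and $S_\pm$.

Let $K_p(W)$ be the space of $(p+1)$-tuples of handles with increasing positions and disjoint images. Let $K'_p(W)$ be the larger space in which only the cores need be disjoint. Both form semi-simplicial spaces.

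The discs of a handle lift to neat discs in $(C,P)$. A finite set of cores is in **general position** if its spheres are transverse in $W$, its discs are transverse in $C$ and in $P$, there are no triple points, and each arc misses the other cores. Equal cores are counted once.

The following proposition contains all the geometry that depends on the codimension. It is proved in Sections 6 and 7.

**Proposition 4.2.** *Let $W$ be simple and have $g$ handles with disjoint cores. There are a flag complex $\mathcal A$ and a function $h\mapsto[h]$ from handles to vertices of $\mathcal A$ with the following properties.*

(a) *Handles with disjoint cores give distinct adjacent vertices. Isotopic handles give vertices with the same neighbours.*

(b) *The link of every simplex with $k\ge0$ vertices is $\lfloor(g-k-7)/2\rfloor$-connected.*

(c) *Let $v$ be a vertex and let $h_1,\dots,h_m$ be handles with cores in general position, such that each $[h_i]$ is adjacent to $v$. Then there is a handle $h$ of arbitrarily large position, whose core misses those of the $h_i$, such that $[h]$ and $v$ have the same neighbours.*

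Fix such a $W$. The embeddings $\varphi$ of Definition 4.1 form a second countable space. Choosing one element at a time in each member of a countable base, we obtain a countable dense subset in which every finite set of cores is in general position. Call a handle **generic** if its embedding lies in this subset. Nearby embeddings are isotopic, so any handle becomes generic after an arbitrarily small isotopy.

Let $\alpha$ be a simplex of $K'_\bullet(W)$ with $k\ge0$ vertices. Consider the generic handles whose cores miss those of $\alpha$ and whose positions exceed those of $\alpha$. They form a flag complex $L(\alpha)$, in which two handles are adjacent if their cores are disjoint.

**Lemma 4.3.** *The complex $L(\alpha)$ is $m$-connected for $m=\lfloor(g-k-7)/2\rfloor$.*

*Proof.* Let $Y\subset L(\alpha)$ be a finite full subcomplex, possibly empty. Let $\Lambda$ be the link of $[\alpha]$ in $\mathcal A$. Form a flag complex $\hat Y$ from the disjoint union of $Y$ and $\Lambda$ by joining $h\in Y$ to $v\in\Lambda$ whenever $[h]$ and $v$ are adjacent in $\mathcal A$.

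For a $p$-simplex $\beta$ of $Y$, the complex $\Lambda\cap\operatorname{Lk}_{\hat Y}(\beta)$ is the link in $\mathcal A$ of $[\alpha]\cup[\beta]$. This simplex has $k+p+1$ vertices, so its link is $(m-p-1)$-connected by (b). By Lemma 3.1 the inclusion $\Lambda\to\hat Y$ is $m$-connected. Since $\Lambda$ is $m$-connected, so is $\hat Y$.

Let $v_1,\dots,v_r$ be vertices of $\Lambda$. We choose vertices $h_1,\dots,h_r$ of $L(\alpha)$ in turn, such that $[h_j]$ has the same neighbours as $v_j$. To find $h_j$, apply (c) to $v_j$ and to the following handles:

- those of $\alpha$;
- those in $Y$ which are adjacent to $v_j$;
- those $h_i$ with $i<j$ for which $v_i$ is adjacent to $v_j$.

Their cores are in general position, because the last two kinds are generic and miss the cores of $\alpha$. A small isotopy makes the resulting handle generic without affecting the conclusion of (c).

As $L(\alpha)$ is flag, $v_j\mapsto h_j$ extends the inclusion of $Y$ to the full subcomplex of $\hat Y$ spanned by $Y$ and the $v_j$. A sphere of dimension at most $m$ in $L(\alpha)$ lies in some $Y$ and contracts in such a subcomplex. Hence it contracts in $L(\alpha)$. ∎

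**Proposition 4.4.** *If $W$ is simple and has $g$ handles with disjoint cores, then $|K_\bullet(W)|$ is $\lfloor(g-7)/2\rfloor$-connected.*

*Proof.* We follow [GRW18, Section 5]. Precomposing with $\rho_r$ shrinks any compact family of tuples with disjoint cores to one with disjoint images, and the lifts $\ell$ follow by homotopy lifting. So $K_p(W)\to K'_p(W)$ is a weak equivalence, and it suffices to treat $K'_\bullet(W)$.

Put $m=\lfloor(g-7)/2\rfloor$. Ordering vertices by position turns $L(\emptyset)$ into a semi-simplicial set $L_\bullet$. Let $D_{p,q}\subset K'_p(W)\times L_q$ be the open subspace of pairs $(\alpha,\beta)$ such that $\beta$ is a simplex of $L(\alpha)$.

By Lemmas 4.3 and 3.2(2), the map $|D_{p,\bullet}|\to K'_p(W)$ is $\lfloor(g-p-6)/2\rfloor$-connected, and hence $(m-p)$-connected. By Lemma 3.2(1), the map $|D_{\bullet,\bullet}|\to|K'_\bullet(W)|$ is $m$-connected. Moving linearly in the concatenated simplex $(\alpha,\beta)$ shows that it is homotopic to a map which factors through $|L_\bullet|$. This space is $m$-connected by Lemma 4.3, and the claim follows. ∎

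### 4.2. The Resolution and its Face Maps

Let $R_p$ be the space of tuples $(W;h_0,\dots,h_p)$ with $W\in\mathcal E$ and $(h_0,\dots,h_p)\in K_p(W)$. This is a semi-simplicial space augmented over $R_{-1}=\mathcal E$. The augmentations are Serre fibrations, by isotopy extension and homotopy lifting.

Define $\iota_p\colon\mathcal F_p\to R_p$ by sending $W$ to $j_{\{0,\dots,p\}}(W)$, marked with the handles given by $b_{3i,1}$ and $\varsigma\circ\tau$ for $0\le i\le p$.

**Lemma 4.5.** *The map $\iota_p$ is a weak equivalence. Under the resulting identifications $R_p\simeq\mathcal E$, every face map is homotopic to $\sigma$.*

*Proof.* Let $Y_p$ be the space of tuples $(\varphi_i,\ell_i)_{0\le i\le p}$ with disjoint images and increasing positions, defined as in Definition 4.1 but omitting the conditions which refer to $W$. It is weakly contractible. Indeed, the admissible parameters $(a_i,w_i)$ form a convex set, the embeddings are unique up to a contractible choice by uniqueness of collars, and $B$ deformation retracts to its base, where $\ell_i$ is prescribed.

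The map $R_p\to Y_p$ is a Serre fibration. To see this, extend an isotopy of the $\varphi_i$ to an isotopy of $M$ whose jet along $\partial M$ has the form $(s,x)\mapsto(s,f(x))$, with $f$ compactly supported and preserving $\mathbb R^{2n-1}$. This transports $W$ and preserves its boundary jet. Its structure follows by homotopy lifting relative to $\partial W$ and the $\varphi_i(H)$.

The fibre over the standard tuple consists of the submanifolds which meet each $B_i$ in the standard $H_i$. Replacing the $H_i$ by flat discs identifies it with the space of submanifolds which are flat in $B_0\cup\dots\cup B_p$. Lemma 2.2 now shows that $\iota_p$ is a weak equivalence.

We have $d_p\iota_p=\iota_{p-1}j_{\{p\}}$, so $d_p$ represents $\sigma$. In $d_i\iota_p$, where $i<p$, the copy of $H$ in $B_i$ is unmarked. Translate its non-flat part by $2$ in the $s$-direction. Then translate the marked box $B_{i+1}$ with its contents to $B_i$, and finally move the unmarked copy into $B_{i+1}$. Everything takes place inside $Z_p$, and all hypersurfaces carry the standard structure. This is a homotopy from $d_i\iota_p$ to $d_{i+1}\iota_p$. ∎

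## 5. Proving Homological Stability

*Proof of Theorem 1.1.* The submanifold $\sigma^gW$ is simple and has $g$ disjoint handles. Restrict $R_\bullet$ to the component $\mathcal E_g$. By Proposition 4.4 and Lemma 3.3, the augmentation $|R_\bullet|\to\mathcal E_g$ is $\lfloor(g-5)/2\rfloor$-connected. By Lemma 4.5, the restricted $R_p$ is weakly equivalent to the union of components $(\sigma^{p+1})^{-1}(\mathcal E_g)$.

For $g\ge7$ the restricted $|R_\bullet|$ is connected. Since $d_0\simeq d_1$, we have $\pi_0R_0=\pi_0|R_\bullet|$. Thus $\sigma^{-1}(\mathcal E_g)=\mathcal E_{g-1}$ for $g\ge7$, and iterating gives the cancellation statement.

Put $E_g=\mathcal E_g$ for $g\ge6$ and $E_g=(\sigma^{6-g})^{-1}(\mathcal E_6)$ for $g<6$. Let $N(g)=\lfloor(g-6)/2\rfloor$. We show by induction on $g$ that
$$\sigma_*\colon H_k(E_{g-1})\to H_k(E_g)$$
is surjective for $k\le N(g)$ and injective for $k\le N(g)-1$. There is nothing to prove if $g<6$.

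For $g\ge6$, the augmented resolution of $E_g$ gives a spectral sequence with
$$E^1_{p,q}=H_q(E_{g-p-1}),\qquad p\ge-1,$$
and $E^\infty_{p,q}=0$ for $p+q\le N(g)-1$. By Lemma 4.5, the differential $d^1$ leaving column $p$ is $\sigma_*$ for even $p$ and zero for odd $p$.

For even $p\ge2$, the group $E^2_{p,q}$ is the kernel of a stabilization map, and by induction it vanishes for $q\le N(g)-p/2-1$. For odd $p\ge1$ it is a cokernel, and vanishes for $q\le N(g)-(p+1)/2$. In particular $E^2_{p,q}=0$ whenever $p\ge1$ and $p+q\le N(g)$.

Consequently $E^2_{-1,k}=E^\infty_{-1,k}=0$ for $k\le N(g)$, and $E^2_{0,k}=E^\infty_{0,k}=0$ for $k\le N(g)-1$. These groups are the cokernel and the kernel of $\sigma_*$, which completes the induction.

Replacing $g$ by $g+1$ gives the theorem for $g\ge6$. For smaller $g$, the only assertion is surjectivity on $H_0$, which is clear. ∎

*Proof of Corollary 1.2.* We may assume $g\ge6$. Take $\theta$ to be the identity, and realize $\sigma$ by attaching an external collar. Then $\sigma$ is equivariant for $G=\operatorname{Diff}_\partial(M)$.

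The orbit of $\sigma^gW$ is a union of components of $\mathcal E$, and its Borel construction is $B\!\operatorname{Diff}_\partial(M,\sigma^gW)$. Apply Theorem 1.1 to each $G$-translate of $W$. It shows that $\sigma$ matches the components of consecutive orbits bijectively, with vanishing relative homology for $2k\le g-5$. The relative Serre spectral sequence over $BG$ gives the same vanishing for the Borel constructions. ∎

## 6. Thimbles in Codimension at least Two

Fix a simple $W$ having $g$ handles with disjoint cores. The first subsection applies to every $c\ge1$.

### 6.1. Assembling Handles from Thimbles

Consider immersions $u\colon D^{n+1}\to M\setminus\partial M$ with $u^{-1}(W)=S^n$ whose radial derivative along $S^n$ is not tangent to $W$. We also view them as neat immersions $(D^{n+1},S^n)\to(C,P)$ whose boundary projects to an immersion $\partial u\colon S^n\to W$. Regular homotopies are taken within this class.

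Suppose that $T_u\subset u^*TM$ is a subbundle of rank $2n+1$ which contains the tangent bundle of the disc and, along $S^n$, contains $TW$. Since $\pi_n(S^{2n})=\pi_{n+1}(S^{2n})=0$, the field $TW$ extends to a field of oriented hyperplanes in $T_u$, uniquely up to homotopy relative to $S^n$.

**Definition 6.1.** The pair $(u,T_u)$ is a **thimble** if the $\theta$-structure of $W$ along $\partial u$ extends to a lift of this hyperplane field.

The discs of a handle are thimbles, with $T_u=D\varphi(\mathbb R^{2n+1})$. By homotopy lifting, a regular homotopy of $u$ carries thimbles to thimbles. The bundle $T_u/TD^{n+1}$ is trivial, and it restricts to the normal bundle of $\partial u$ in $W$.

**Lemma 6.2.** *Let $u_+,u_-$ be thimbles which are embedded and disjoint in $C$. Suppose that $\partial u_\pm$ are embedded and meet transversely in a single point. If $c=1$, suppose also that $u_\pm\subset V_\pm$, where $V_+$ is the positive side in the chart.*

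*Then there is a handle of arbitrarily large position whose discs are regularly homotopic to $u_\pm$. If the $u_\pm$ miss finitely many given cores, then the new core can be chosen to miss them.*

*Proof.* At the intersection point the two thimbles leave $W$ in different normal directions. Rotate $u_-$ near this point, avoiding $u_+$, until the directions are opposite.

Choose a normal vector field on a neighbourhood of $\partial u_+\cup\partial u_-$ in $W$ which points into $u_+$ and away from $u_-$. Thicken this neighbourhood along the vector field, and thicken the discs in the directions $T_{u_\pm}$. The result is a $(2n+1)$-manifold which contains a plumbing of the two spheres as a hypersurface, with the discs on opposite sides.

Trivializations of $T_{u_\pm}/TD^{n+1}$ identify its germ with that of the model along $D_+\cup D_-$. Its normal bundle in $M$ is trivial, since $D_+\cup D_-$ is contractible. We have thus embedded the germ of $(B,H)$ along $D_+\cup D_-$ in $(M,W)$.

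Reflecting one factor $S^n$ if necessary, we make this embedding preserve the orientation of $W$. If $c\ge2$, reflecting the last coordinate makes it preserve the orientation of the normal bundle as well. If $c=1$, this holds by assumption. The embedding therefore extends along an arc in $W$ to $(0,ae_1)$, for any large $a$, with the required jet. A generic arc misses the given cores. Precomposing with $\rho_r$ for small $r$ gives $\varphi$.

The lift $\ell$ is prescribed on $H$ and on the base. It extends over $D_\pm$ by Definition 6.1. The union of these sets is a contractible subcomplex of $B$, so $\ell$ extends over $B$. ∎

### 6.2. Removing Intersections

For the rest of this section $c\ge2$.

If $c=2$, then $P\to W$ is an oriented circle bundle, whose fibres we give length one. The group $\pi=\pi_1(P)=\pi_1(C)$ is cyclic and generated by the fibre class $t$. Let $\tilde P\subset\tilde C$ be the universal covers. Let $r_s$ be the flow on $\tilde P$ which lifts the fibre rotation, so that $r_1=t$. A **based** thimble is an oriented thimble $u$ with a lift $\tilde u$ to $\tilde C$.

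If $c\ge3$, we put $\pi=1$ and $t=1$, and "based" just means oriented. In both cases let
$$R=\mathbb Z[\pi],\qquad\bar\gamma=\gamma^{-1}\quad(\gamma\in\pi),\qquad\varepsilon=(-1)^nt.$$

Thimbles in general position have disjointly embedded boundaries in $P$, but their projections to $W$ may meet. A **crossing** of $(u,v)$ is a pair $(x,y)$ with $\partial u(x)=\partial v(y)$, where $x\neq y$ if $u=v$. It has a sign.

If $c=2$, the **label** of a crossing is the unique $\gamma\in\pi$ such that $r_s\tilde u(x)=\gamma\tilde v(y)$ for some $0<s<1$. If $c\geq3$, the label is $1$. Exchanging the two sheets multiplies the sign by $(-1)^n$. It also replaces $s$ by $1-s$, and hence $\gamma$ by $t\gamma^{-1}$.

We use the following construction repeatedly.

> $(*)$ A homotopy of the boundary of $u$ in $P$ which projects to a regular homotopy in $W$ extends to $u$. One inserts its trace into a collar of $P$ in which all thimbles are cylinders. The new double points in $C$ correspond exactly to the instants at which the moving sphere hits itself or another boundary sphere in $P$.

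**Lemma 6.3.** *Let $u,v_1,\dots,v_m$ be based thimbles in general position, and let $v$ denote $u$ or one of the $v_i$.*

1. *After a regular homotopy, $u$ is embedded in $C$ and disjoint in $C$ from the $v_i$.*
2. *Suppose that $u$ has this property. Two crossings of $(u,v)$ with equal labels and opposite signs can be removed by a regular homotopy of $u$ which preserves this property and all other crossings.*

*Proof.* If $c\ge3$, then (1) is general position. Part (2) is the Whitney trick in $W$, lifted to $P$ and extended by $(*)$. Now let $c=2$.

(1) Let $z$ be a double point of $\tilde u$ and $\gamma\tilde v$. Choose an embedded arc in $W$ from $\partial u$ to $\partial v$ which otherwise avoids all boundary spheres. Lift it to an arc in $\tilde P$ which starts on $\tilde u$ and ends slightly below $\gamma\tilde v$ in the fibre direction. This is possible because the fibres of $\tilde P\to W$ are connected.

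Push a finger of the boundary of $u$ along the lifted arc, until its projection has passed through $\partial v$. This creates two crossings of opposite signs in $W$, while nothing is hit in $P$. Now raise a small neighbourhood of one of these two points through $\gamma\tilde v$. By $(*)$ we obtain exactly one new double point of $\tilde u$ and $\gamma\tilde v$, and the two choices give opposite signs.

Choose the sign opposite to that of $z$. Since $\tilde C$ is simply-connected of dimension $2n+2\ge8$, the Whitney trick in the interior of $C$ cancels the two points. The interior of the Whitney disc avoids all thimbles, and only $u$ moves. The number of double points in $C$ has dropped by one, so we can repeat the process.

(2) Join the two crossings by an arc in $\partial u$ and an arc in $\partial v$, avoiding all other crossings. Over this Whitney circle there is a loop in $P$ made of the two arcs and two fibre segments of length less than one. Because the labels agree, the loop lifts to $\tilde P$, so it is null-homotopic in $P$.

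Choose a framed Whitney disc in $W$ which is homotopic to the projection of a null-homotopy, and whose interior avoids all boundary spheres. The loop is then null-homotopic in the restriction of $P$ to a neighbourhood of this disc. We can therefore trivialize $P$ there so that the sheet of $v$ has height $0$, while the height of the sheet of $u$ is a real-valued function which lies in $(-1,0)$ at both crossings.

Deform this function linearly so that it equals $-1/2$ near the arc, and perform the Whitney move at height $-1/2$. No boundary sphere is hit in $P$, so $(*)$ finishes the proof. ∎

### 6.3. The Quadratic Module

When there are no double points in $C$, put
$$\lambda(u,v)=\sum_{\text{crossings of }(u,v)}\text{sign}\cdot\text{label}\in R,\qquad\mu(u)=\sum_{\text{double points of }\partial u}\text{sign}\cdot\text{label}\in Q.\tag{6.1}$$
In the second sum the two sheets are ordered arbitrarily. Changing an order replaces a term $a$ by $\varepsilon\bar a$, so the sum is well defined in $Q$.

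The group $Q$ is a direct sum over the orbits of the involution $\gamma\mapsto t\gamma^{-1}$. A free orbit contributes $\mathbb Z$, and a fixed point contributes $\mathbb Z/(1-(-1)^n)$. Since $t$ generates $\pi$, there is at most one fixed point. Writing $\operatorname{aug}$ for the augmentation, it follows that
$$Q\to R\oplus\mathbb Z/(1-(-1)^n),\qquad a\mapsto(a+\varepsilon\bar a,\ \operatorname{aug}a)\tag{6.2}$$
is injective.

**Lemma 6.4.** *The formulas (6.1) extend to regular homotopy invariants of based thimbles. They satisfy $\lambda(v,u)=\varepsilon\overline{\lambda(u,v)}$ and $\lambda(u,u)=\mu(u)+\varepsilon\overline{\mu(u)}$.*

*Proof.* For $c\ge3$ these are Wall's invariants of the boundary spheres [Wal99, Chapter 5]. Let $c=2$.

Let $r$ be the diffeomorphism of $\tilde C$ which equals $r_1=t$ on $\tilde P$, interpolates monotonically through the $r_s$ in a collar, and is the identity elsewhere. If $x$ is a relative cycle of $(\tilde C,\tilde P)$, then $rx-tx$ is an absolute cycle. Hence
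$$\lambda(x,y)=\sum_{\gamma\in\pi}\big((rx-tx)\cdot\gamma y\big)\,\gamma$$
is a sesquilinear form on $H_{n+1}(\tilde C,\tilde P)$.

Suppose that $u$ and $v$ are disjoint in $C$ and are cylinders in the collar. Then $t\tilde u$ misses $\gamma\tilde v$, and $r\tilde u$ meets $\gamma\tilde v$ once for each crossing with label $\gamma$. The signs agree for a suitable orientation of $\tilde C$. So this form extends (6.1) and is invariant. Its symmetry follows from Lemma 6.3(1) by exchanging sheets.

Now let $u$ be embedded in $C$, and push it off itself along a nowhere zero section of $T_u/TD^{n+1}$. The two copies are disjoint in $C$. Each double point of $\partial u$ gives two crossings between them, one for each order of the sheets. Thus $\lambda(u,u)=\mu(u)+\varepsilon\overline{\mu(u)}$.

Moreover, $\operatorname{aug}\mu(u)$ is Wall's self-intersection number of $\partial u$ in $W$. So the image of $\mu(u)$ under the injection (6.2) is a regular homotopy invariant. By Lemma 6.3(1), this defines $\mu$ on all based thimbles. ∎

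Let $A$ be the free $R$-module on the set of based thimbles. By Lemma 6.4, the functions $\lambda$ and $\mu$ extend uniquely to make $A$ a quadratic module.

**Lemma 6.5.** *For every non-zero $x\in A$ there is a based thimble $u$ with $\lambda(u,-)=\lambda(x,-)$ and $\mu(u)=\mu(x)$.*

*Proof.* Multiplication by $\pm\gamma$ is realized by changing the orientation and the lift. It therefore suffices to treat $x=u+v$.

Join the boundaries of $u$ and $v$ by an arc in $P$ which projects to an embedded arc in $W$. If $c=2$, choose it so that it lifts to an arc from $\tilde u$ to $\tilde v$. Thicken the thimbles in the directions $T_u$ and $T_v$. Join these thickenings by a half-tube, obtained by pushing a neighbourhood of the projected arc off $W$ in the normal direction which the arc specifies.

This gives an immersed $(2n+1)$-manifold over which the $\theta$-structure extends. The oriented boundary connected sum $u\natural v$, formed inside it, is therefore a thimble.

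Its boundary is the connected sum of $\partial u$ and $\partial v$. If $c=2$, its class in $H_{n+1}(\tilde C,\tilde P)$ is the sum of the two classes. Hence $\lambda(u\natural v,-)=\lambda(x,-)$. By Wall's sum formula, the self-intersection number of its boundary is
$$\operatorname{aug}\big(\mu(u)+\mu(v)+\lambda(u,v)\big)=\operatorname{aug}\mu(x).$$
So $\mu(u\natural v)$ and $\mu(x)$ have the same image under (6.2), and are equal. ∎

*Proof of Proposition 4.2 for $c\ge2$.* Let $\mathcal A$ be the complex of hyperbolic pairs in $A$. The two discs of a handle $h$ have a single crossing, so they can be based to form a hyperbolic pair $[h]$. Property (a) follows from (6.1) and Lemma 6.4. The ring $R$ is a quotient of $\mathbb Z[t^{\pm1}]$, so Theorem 3.4 gives (b).

For (c), let $v=(e,f)$. Choose thimbles $u_+$ and $u_-$ for $e$ and $f$ by Lemma 6.5, and put them in general position with the discs of the $h_i$.

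Apply Lemma 6.3(1) to $u_+$. Since $\mu(u_+)=0$, the description of $Q$ shows that the double points of $\partial u_+$ can be grouped, after ordering their sheets, into pairs with equal labels and opposite signs. The same holds for its crossings with each disc of the $h_i$, because $\lambda$ vanishes. Lemma 6.3(2) removes them all.

Treat $u_-$ in the same way, adding $u_+$ to the list of fixed thimbles. Since $\lambda(u_+,u_-)=1$, we can remove all crossings between them but one. A small perturbation makes both thimbles miss the arcs of the $h_i$.

Lemma 6.2 now provides $h$. Up to units, its discs pair with $A$ as $e$ and $f$ do, so $[h]$ and $v$ have the same neighbours. ∎

## 7. Thimbles in Codimension One

Let $c=1$. The sides $V_\pm$ are simply-connected $(2n+1)$-manifolds with $\pi_2(V_\pm,W)=0$.

### 7.1. The Algebraic Complex

Let $\lambda\colon A_+\times A_-\to\mathbb Z$ be a pairing of abelian groups. Let $S(A_+,A_-)$ be the flag complex whose vertices are the pairs $(a,b)$ with $\lambda(a,b)=1$, where $(a,b)$ and $(a',b')$ are adjacent if $\lambda(a,b')=\lambda(a',b)=0$. The pairing has **rank at least $r$** if this complex has a simplex with $r$ vertices.

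For unimodular pairings this complex goes back to Charney [Cha84]. The following proof adapts [GRW18, Section 4].

**Lemma 7.1.** *If the rank is at least $r$, then the link of every simplex with $k\ge0$ vertices is $\lfloor(r-k-3)/2\rfloor$-connected.*

*Proof.* We use two observations.

First, replacing $A_+$ or $A_-$ by the kernel of a homomorphism to $\mathbb Z$ lowers the rank by at most one. Indeed, after a change of basis in a simplex with $r$ vertices, $r-1$ of the relevant vectors lie in the kernel.

Second, the orthogonal complement of a simplex with $k$ vertices has rank at least $r-k$. To see this we may assume that the groups are finitely generated. By the Smith normal form, the rank is at least $r$ exactly when the matrix of $\lambda$ has rank at least $r$ modulo every prime. The simplex splits off an identity block of size $k$, which gives the claim.

A link is the complex of an orthogonal complement, so it suffices to treat $k=0$. We use induction on $r$, the case $r\le0$ being vacuous. Put $m=\lfloor(r-3)/2\rfloor$. Choose a vertex $(a,b)$ with orthogonal complement $(A'_+,A'_-)$, and consider the full subcomplexes
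$$S(A'_+,A'_-)\subset S(A_+,A'_-)\subset S(A_+,A_-).$$

For each inclusion, let $\beta$ be a $p$-simplex of the larger complex. We claim that its link meets the smaller complex in the complex of a pairing of rank at least $r-p-2$. For the second inclusion this follows from the two observations, since $A'_-$ is the kernel of $\lambda(a,-)$. For the first, $A_+=A'_+\oplus\mathbb Za$ and $a$ pairs trivially with $A'_-$. So $\beta$ projects to a $p$-simplex of $S(A'_+,A'_-)$, and the intersection is the link of this projection.

By induction these intersections are $(m-p-1)$-connected, so both inclusions are $m$-connected by Lemma 3.1. Their composite is null-homotopic, because it lands in the star of $(a,b)$. Hence $S(A_+,A_-)$ is $m$-connected. ∎

### 7.2. Embedding and Separating Discs

The next lemma is a case of the embedding theorems of Wall [Wal66] and Hudson [Hud72]. We include a proof, which covers $n=3$ in the smooth category.

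**Lemma 7.2.** *Let $V$ be a compact simply-connected $(2n+1)$-manifold. Let $V_0\subset\partial V$ be a compact simply-connected submanifold of codimension zero with $\pi_2(V,V_0)=0$. Then every class in $\pi_{n+1}(V,V_0)$ is represented by a neatly embedded disc.*

*Proof.* Represent the class by a piecewise linear map $f$ in general position. Its singular set has dimension at most one. Let $K=V_0\cup_{\partial f}D^{n+1}$, and let $N$ be a smooth regular neighbourhood of $V_0\cup f(D^{n+1})$. Up to homotopy, $N$ is obtained from $K$ by attaching cells of dimension at most two.

The manifold $N$ is built on $V_0$ from handles of index at most $n+1$. Dually, it is built on its frontier $N_1$ from handles of index at least $n\ge3$. By general position, the closure $V'$ of $V\setminus N$ is simply-connected. We may therefore add $2$-handles inside $V$ to make $N$ simply-connected, and the statements just made remain true.

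Now $H_*(N,V_0)$ consists of a finitely generated free group in degree two and a copy of $\mathbb Z$ in degree $n+1$, generated by $f$. Since $\pi_2(V,V_0)=0$, the boundary map
$$\pi_3(V,N)\to\pi_2(N,V_0)=H_2(N,V_0)$$
is surjective. The pair $(N,N_1)$ is $2$-connected and $(V',N_1)$ is $1$-connected. By homotopy excision, $\pi_3(V',N_1)\to\pi_3(V,N)$ is surjective as well.

A basis of $H_2(N,V_0)$ is therefore bounded by $3$-discs in $V'$. They can be embedded disjointly, since $2n+1\ge7$. Adding them as $3$-handles gives a simply-connected cobordism $N'\subset V$ on $V_0$ with simply-connected ends. Its relative homology is $\mathbb Z$, concentrated in degree $n+1$.

By Smale's theorem [Sma62], $N'$ consists of a collar and one $(n+1)$-handle. By the Hurewicz theorem, the core of that handle represents $\pm f$. ∎

**Lemma 7.3.** *Let $V$ be $V_+$ or $V_-$, and let $D$ be a finite union of neatly embedded $(n+1)$-discs in $(V,W)$ in general position. Then every class in $\pi_{n+1}(V,W)$ is represented by an embedded disc in $V\setminus D$.*

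*Proof.* The discs meet in $1$-manifolds and have no triple points, so $H^i(D)=0$ for $i\ge3$.

Attach an external open collar to $V$ along $W$, and let $Z$ be the complement of $D$ in the enlarged manifold. Up to homotopy, $Z$ is the union of $V\setminus D$ and $W$ along $W\setminus D$. These spaces are all simply-connected, because $D$ has codimension $n\ge3$. Duality gives
$$H_j(V,Z)\cong H^{2n+1-j}(D)=0\qquad\text{for }j\le2n-2.$$
Since $2n-2\ge n+1$, the map $\pi_{n+1}(Z,W)\to\pi_{n+1}(V,W)$ is surjective. Furthermore
$$H_2(V\setminus D,W\setminus D)\cong H_2(Z,W)\cong H_2(V,W)=0,$$
so the pair $(V\setminus D,W\setminus D)$ is $2$-connected.

The pair $(W,W\setminus D)$ is $(n-1)$-connected by general position. Homotopy excision now shows that
$$\pi_{n+1}(V\setminus D,W\setminus D)\to\pi_{n+1}(Z,W)$$
is surjective. Apply Lemma 7.2 to the complement of an open regular neighbourhood of $D$. ∎

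*Proof of Proposition 4.2 for $c=1$.* The structure of $W$ is a map $W\to\Theta$ over $M$. Let $A_\pm$ be the image of
$$\pi_{n+1}(\Theta|_{V_\pm},W)\to\pi_{n+1}(V_\pm,W).$$
An embedded disc $u$ whose class lies in $A_\pm$ lifts to $\Theta$, extending the structure along its boundary. Since the hyperplane field in $T_u=u^*TM$ is unique up to homotopy, $u$ is a thimble.

Let $\lambda\colon A_+\times A_-\to\mathbb Z$ be the intersection number of the boundaries in $W$, and put $\mathcal A=S(A_+,A_-)$. Let $[h]$ be the pair of discs of $h$, oriented so that $\lambda=1$. Property (a) is clear, and (b) follows from Lemma 7.1.

For (c), let $v=(a,b)$. By Lemma 7.3, the class $a$ is represented by an embedded disc $u_+\subset V_+$ which misses the positive discs of the $h_i$. Its boundary has intersection number zero with each negative sphere of the $h_i$.

Remove these intersections by Whitney moves in $W$, using Whitney discs which avoid all other spheres. Extend these isotopies to $V_+$, with support close to the Whitney discs. Then $u_+$ stays embedded and continues to miss the positive discs.

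In the same way, represent $b$ by an embedded disc $u_-\subset V_-$ which misses all discs of the $h_i$. Since $\lambda(a,b)=1$, further Whitney moves make $\partial u_-$ meet $\partial u_+$ in one point. After a perturbation off the arcs, Lemma 6.2 gives a handle $h$ with $[h]=\pm v$. ∎

**Remark 7.4.** For $c=1$, Lemma 7.1 gives (b) with $3$ in place of $7$. The proof of Theorem 1.1 then gives an epimorphism for $2k\le g-1$, an isomorphism for $2k\le g-3$, and cancellation for $g\geq2$.

## 8. Homological Stability for Totally Real and Isotropic Submanifolds

Let $\mathcal Z\subset\operatorname{Gr}(TM)$ be the subbundle of totally real planes, or of isotropic planes in the contact distribution. Call a submanifold **directed** if its Gauss map lands in $\mathcal Z$. Let $\mathcal E^{\mathcal Z}$ be the space of directed submanifolds with a fixed germ along $\partial M$, which in $U$ is that of $\mathbb R^{2n}$.

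As in [Kas18, Section 11], let $\Theta$ be the space of paths in the fibres of $\operatorname{Gr}(TM)$ which end in $\mathcal Z$. Evaluation at the initial point is a fibration $\theta\colon\Theta\to\operatorname{Gr}(TM)$. Constant paths give every directed submanifold a $\theta$-structure.

We use Gromov's $h$-principles for totally real embeddings and for subcritical isotropic embeddings, in their parametric and relative forms ([Gro86]; see [EM02, Sections 19.4 and 12.4]). They state that, relative to a directed germ along the boundary, the inclusion of directed embeddings into embeddings with $\theta$-structure is a weak equivalence.

*Proof of Theorem 1.3.* By assumption, every hyperplane tangent to the slice $U\cap\mathbb R^{2n+1}$ lies in $\mathcal Z$. Constant paths thus define a section of $\theta$ over $(U\cap\mathbb R^{2n+1})\times S^{2n}$. It extends to $U\times S^{2n}$ by homotopy lifting, so $\theta$ is spherical.

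In the contact case, the existence of the slice shows that dimension $2n$ is subcritical. Dividing the $h$-principle by the diffeomorphism group of the source gives a weak equivalence $\mathcal E^{\mathcal Z}\to\mathcal E$. Applied in the complement of $Z_0$, it gives a weak equivalence between the subspaces of submanifolds which are flat in $Z_0$.

The model handle lies in the slice, so inserting it preserves directedness. This defines $\sigma$ on $\mathcal E^{\mathcal Z}$, compatibly with $\sigma$ on $\mathcal E$. The result now follows from Theorem 1.1. Here $c\ge3$, so every simply-connected submanifold is simple. ∎
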